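\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bsl}{\setminus}
\newcommand{\res}{{\restriction}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\RF}{\mathrm{Ref}}
\newcommand{\LP}{\mathrm{Lim}}
\newcommand{\IP}{\mathrm{Int}}
\newcommand{\HA}{\mathrm{HA}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbb P}

\begin{document}

\title{Point-$<\tau$ refinements, ladder systems and approachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Davis, Just, Shelah and Szeptycki derived a refinement theorem for
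families of sets from their axiom CECA. We strengthen that theorem and find,
in ZFC and for each choice of its parameters, a necessary and sufficient
condition for the stronger form. Under GCH both forms, taken for all
parameters, are equivalent to CECA. Without GCH they are strictly weaker:
they can hold while CH fails. We also determine, under GCH, exactly when every
first countable $T_1$-space with a weakly uniform base has a point-countable
base.
\end{abstract}

\maketitle

Heath and Lindgren \cite{HL} asked whether a weakly uniform base for a first
countable Hausdorff space can always be traded for a point-countable one.
There is a counterexample under MA $+\ 2^{\aleph_0}>\aleph_2$ \cite{DRW}.
A consistent positive answer was obtained in \cite{BDJSS} from a combinatorial
theorem. That theorem assumes CECA, which by \cite[Section 1]{BDJSS} is
equivalent to GCH together with $S^{\lambda^+}_\tau\in I[\lambda^+]$ for all
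singular $\lambda$ and all regular $\tau<\lambda$. Our aim is to replace CECA
by an exact hypothesis.

Let $\sigma,\tau$ be infinite cardinals and put $\rho=\max\{\sigma^+,\tau\}$.
A sequence of sets is \emph{point-$<\tau$} if no point belongs to $\tau$ of its
terms. Call $\la A_\alpha\ra_{\alpha<\kappa}$ \emph{refinable} if there are
sets $A'_\alpha$ of size at most $\sigma$ such that
$\la A_\alpha\bsl A'_\alpha\ra_{\alpha<\kappa}$ is point-$<\tau$.
Let $\RF(\sigma,\tau)$ say that every sequence with the following two
properties is refinable:
\begin{enumerate}
\item[(A)] every $I\in[\kappa]^\tau$ has a nonempty subset $J$ of size $<\tau$
with $|\bigcap_{\alpha\in J}A_\alpha|<\rho$;
\item[(B)] every set of size $\sigma$ is included in $A_\alpha$ for $<\rho$
indices $\alpha$.
\end{enumerate}
Let $\RF^-(\sigma,\tau)$ say the same for the sequences that satisfy (A) with
``$<\sigma$'' in place of ``$<\rho$''. Such sequences satisfy (B) as well.
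The main theorem of \cite{BDJSS} derives from CECA, for regular $\sigma$ and
$\tau$, two special cases of $\RF(\sigma,\tau)$. One is $\RF^-(\sigma,\tau)$,
and in the other ``$<\rho$'' is replaced by ``$\le\sigma$'' in both (A) and (B).

Some hypothesis beyond GCH is needed. Starting from a supercompact cardinal,
Hajnal, Juh\'asz and Shelah \cite{HJS1,HJS2} obtained, for any given regular
$\sigma$, a model of GCH in which an almost disjoint ladder system refutes
$\RF^-(\sigma,\om)$.\footnote{For successor cardinals this conflicts with
Theorem~5 of the arXiv version of \cite{BDJSS}, which we do not use.}
The close connection, under GCH, between such systems and strongly almost
disjoint families of sets of size $\aleph_1$ is studied further in \cite{HJSS}.
In ZFC there are positive results if sets of size $\beth_\om(\sigma)$ may be
removed \cite{K}.

Section~1 introduces two principles about ladder systems and compares them with
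approachability. In Section~2 we prove in ZFC that they characterize
$\RF(\sigma,\tau)$ for every $\sigma$ and every regular $\tau$
(Theorem~\ref{main}). Under GCH the characterization becomes explicit
(Theorem~\ref{gch}), and it yields the converse of the theorem of \cite{BDJSS}.
In Section~3 we show that $\tau$ cannot be singular, and that the full
refinement theorem does not imply CH, although it does imply GCH at many
singular cardinals. Section~4 returns to the question of Heath and Lindgren.

\section{Two principles for ladder systems}

In this section $\tau$ and $\theta$ are regular infinite cardinals, $\theta$ is
uncountable, and $S^\theta_\tau=\{\delta<\theta:\cf\delta=\tau\}$.
A \emph{ladder} at $\delta\in S^\theta_\tau$ is a cofinal subset of $\delta$ of
order type $\tau$. A \emph{$\tau$-ladder system on $\theta$} is a sequence
$\la X_\delta:\delta\in S\ra$ in which $S\subseteq S^\theta_\tau$ is
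\emph{stationary} and $X_\delta$ is a ladder at $\delta$. It is
\emph{$\sigma$-almost disjoint} if $|X_\gamma\cap X_\delta|<\sigma$ for
$\gamma\ne\delta$. Expressions such as $\tau\cdot\xi+i$ refer to ordinal
arithmetic.

\begin{definition}
Let $\nu$ be a cardinal with $2\le\nu\le\theta$. Given
$\la X_\delta:\delta\in S\ra$, call a set \emph{$\nu$-frequent} if it is
included in $X_\delta$ for at least $\nu$ many $\delta\in S$.
If the $X_\delta$ have size $\tau$, a \emph{$\nu$-limit} of the sequence is a
set of size $\tau$ all of whose subsets of size $<\tau$ are $\nu$-frequent.

$\LP_\nu(\theta,\tau)$ says that every $\tau$-ladder system on $\theta$ has a
$\nu$-limit.

$\IP_\nu(\theta,\sigma)$ says that every $\sigma^+$-ladder system on $\theta$
has a $\nu$-frequent set of size $\sigma$.
\end{definition}

These are vacuously true when $\theta\le\tau$ and $\theta\le\sigma^+$,
respectively. Clearly $\LP_\nu(\theta,\sigma^+)$ implies
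$\IP_\nu(\theta,\sigma)$. The principle $\IP_2(\theta,\sigma)$ says that no
$\sigma^+$-ladder system on $\theta$ is $\sigma$-almost disjoint.

\begin{lemma}\label{arbitrary}
Let $S\subseteq\theta$ be stationary and let $X_\delta\in[\delta]^\tau$ for
$\delta\in S$. If $\LP_\nu(\theta,\tau)$ holds, this sequence has a
$\nu$-limit. If $\tau=\sigma^+$ and $\IP_\nu(\theta,\sigma)$ holds, it has a
$\nu$-frequent set of size $\sigma$.
\end{lemma}

\begin{proof}
We may assume that $X_\delta$ has order type $\tau$, with increasing
enumeration $x_\delta$. If stationarily many $X_\delta$ are ladders at
$\delta$, we are done. Otherwise Fodor's lemma gives $\gamma<\theta$ such that
$X_\delta\subseteq\gamma$ for $\theta$ many $\delta$. The set
$T=\{\delta\in S^\theta_\tau:\gamma\cdot\delta=\delta\}$ is stationary.
Choose an injection $g:T\to S$ with $X_{g(\delta)}\subseteq\gamma$, and
increasing cofinal maps $c_\delta:\tau\to\delta$. The sets
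\[
Z_\delta=\{\gamma\cdot c_\delta(i)+x_{g(\delta)}(i):i<\tau\}\qquad(\delta\in T)
\]
form a ladder system. Taking remainders modulo $\gamma$ maps $Z_\delta$
bijectively onto $X_{g(\delta)}$. This map is also injective on every
$\nu$-limit of the new system, since any two points of a limit lie in a common
$Z_\delta$. So it carries frequent sets to frequent sets of the same size, and
limits to limits.
\end{proof}

For a sequence $\la\cP_\alpha:\alpha<\theta\ra$ we write
$\cP_{<\delta}=\bigcup_{\alpha<\delta}\cP_\alpha$.

\begin{definition}
For $\tau<\theta$, \emph{hereditary approachability} $\HA(\theta,\tau)$ says
that there are families $\cP_\alpha$ $(\alpha<\theta)$ of size $<\theta$ and a
club $C\subseteq\theta$ with this property: for $\delta\in C\cap S^\theta_\tau$,
every ladder at $\delta$ has a subset of size $\tau$ whose proper initial
segments all belong to $\cP_{<\delta}$.
\end{definition}

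With ``some ladder'' in place of ``every ladder'', this is a standard
formulation of $S^\theta_\tau\in I[\theta]$. The principle $\HA$ is a version,
without models, of the weak $\tau$-closure used in \cite{BDJSS}, and
Lemma~\ref{getHA} is essentially contained in Section~1 of that paper.

\begin{lemma}\label{HAlim}
$\HA(\theta,\tau)$ implies $\LP_\theta(\theta,\tau)$.
\end{lemma}

\begin{proof}
Let $\la X_\delta:\delta\in S\ra$ be a $\tau$-ladder system. A set that is not
$\theta$-frequent is included in $X_\delta$ for only boundedly many $\delta$.
As $|\cP_\alpha|<\theta$, there is a club $E$ such that for $\delta\in S\cap E$
every member of $\cP_{<\delta}$ included in $X_\delta$ is $\theta$-frequent.
For $\delta\in S\cap E\cap C$, the subset of $X_\delta$ given by $\HA$ is a
$\theta$-limit.
\end{proof}

\begin{lemma}\label{getHA}
Let $\tau<\theta$. Then $\HA(\theta,\tau)$ holds in each of these cases:
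\begin{enumerate}
\item[(a)] $\mu^{<\tau}<\theta$ for all $\mu<\theta$, in particular if
$\tau=\om$;
\item[(b)] $\theta=\lambda^+$ for a singular strong limit $\lambda$, and
$S^\theta_\tau\in I[\theta]$.
\end{enumerate}
Hence CECA implies $\HA(\theta,\tau)$ for all regular $\tau<\theta$.
\end{lemma}

\begin{proof}
For (a) take $\cP_\alpha=[\alpha]^{<\tau}$.

For (b), let $\la\cP_\alpha\ra$ and $C$ witness $S^\theta_\tau\in I[\theta]$.
Fix surjections $e_\alpha:\lambda\to\alpha$ for $0<\alpha<\theta$. Let $Q$ be
the set of partial functions from $\tau$ to $\lambda$ with bounded range, so
that $|Q|=\lambda$. If $a$ is a set of ordinals with $i$th element $a(i)$ and
$q\in Q$, put $a*q=\{e_{a(i)}(q(i)):i\in\operatorname{dom}q\}$ whenever this
makes sense. We claim that $C$ and the families
$\cP'_\alpha=\{a*q:a\in\cP_\alpha,\ q\in Q\}$ witness $\HA$.

Let $X$ be a ladder at $\delta\in C\cap S^\theta_\tau$, and let $c$ be a ladder
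at $\delta$ whose proper initial segments lie in $\cP_{<\delta}$. The intervals
$[\sup_{j<i}c(j),c(i))$ partition $\delta$, and $X$ meets $\tau$ of them. For
each such $i$ choose $x_i\in X$ in the $i$th interval and $f(i)<\lambda$ with
$e_{c(i)}(f(i))=x_i$. There is $U\in[\operatorname{dom}f]^\tau$ such that
$f\res(U\cap i)\in Q$ for all $i<\tau$. Indeed, if $\cf\lambda=\tau$ then any
$U$ works, and otherwise $f$ is bounded on a set of size $\tau$. The proper
initial segments of $\{x_i:i\in U\}$ have the form
$(c\cap c(i))*(f\res(U\cap i))$, so they lie in $\cP'_{<\delta}$.

Under GCH, (a) applies unless $\theta=\lambda^+$ with $\cf\lambda<\tau<\lambda$.
This gives the last assertion.
\end{proof}

The next lemma is the key to the converse. It shows that a failure of $\HA$ can
be made to look the same at stationarily many points.

\begin{lemma}\label{trace}
Suppose that $2^{2^{<\tau}}<\theta$ and $\HA(\theta,\tau)$ fails. Then there are
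a stationary $S\subseteq S^\theta_\tau$, increasing cofinal maps
$z_\delta:\tau\to\delta$ for $\delta\in S$, and an ideal
$\cT\subseteq[\tau]^{<\tau}$ containing the finite sets, such that:
\begin{enumerate}
\item[(i)] $z_\gamma(i)=z_\delta(j)$ implies $i=j$;
\item[(ii)] $\{i:z_\gamma(i)=z_\delta(i)\}\in\cT$ whenever $\gamma\ne\delta$;
\item[(iii)] there is no $U\in[\tau]^\tau$ with $[U]^{<\tau}\subseteq\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define by recursion a set $S_0$, ladders $X_\delta$ for $\delta\in S_0$, and
families $\cP_\alpha$. Put $\delta\in S^\theta_\tau$ into $S_0$ if some ladder
at $\delta$ has no subset of size $\tau$ with all proper initial segments in
$\cP_{<\delta}$, and let $X_\delta$ be such a ladder. Let $\cP_\alpha$ consist
of the sets of size $<\tau$ that are covered by a finite subset of $\alpha$
together with finitely many $X_\gamma$, where $\gamma\in S_0$ and
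$\gamma\le\alpha$. Since $\tau^{<\tau}=2^{<\tau}<\theta$, we have
$|\cP_\alpha|<\theta$. As $\HA(\theta,\tau)$ fails, $S_0$ is stationary.

Let $x_\delta$ be the increasing enumeration of $X_\delta$, and put
\[
\cT_\delta=\{u\in[\tau]^{<\tau}:x_\delta[u]\in\cP_{<\delta}\}.
\]
This is an ideal containing the finite sets, and it satisfies (iii) by the
choice of $X_\delta$. There are at most $2^{2^{<\tau}}<\theta$ such ideals. So
there are $\cT$ and a stationary $S\subseteq S_0$ such that $\cT_\delta=\cT$ and
$\tau\cdot\delta=\delta$ for all $\delta\in S$.

Define $z_\delta(i)=\tau\cdot x_\delta(i)+i$. Then (i) holds. If $\gamma<\delta$
and $u$ is the set in (ii), then $x_\delta[u]\subseteq X_\gamma\subseteq\gamma$.
Therefore $|u|<\tau$ and $x_\delta[u]\in\cP_\gamma$, so $u\in\cT_\delta=\cT$.
\end{proof}

\begin{theorem}\label{equiv}
If $2^{2^{<\tau}}<\theta$, the following are equivalent:
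\begin{enumerate}
\item[(a)] $\HA(\theta,\tau)$;
\item[(b)] $\LP_\theta(\theta,\tau)$;
\item[(c)] $\LP_2(\theta,\tau)$.
\end{enumerate}
If $\theta$ is the successor of a singular strong limit cardinal, they are also
equivalent to $S^\theta_\tau\in I[\theta]$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{HAlim} and~\ref{getHA}, only (c) $\Rightarrow$ (a) remains.
Suppose that (a) fails and apply Lemma~\ref{trace}. Assume that $Y$ is a
$2$-limit of $\la z_\delta[\tau]:\delta\in S\ra$. By (i), every $y\in Y$ has a
well-defined position, namely the $i$ such that $y=z_\delta(i)$ for some
$\delta$. Any two points of $Y$ lie on a common ladder, so their positions
differ. Thus the set $U$ of positions has size $\tau$. Every subset of $Y$ of
size $<\tau$ lies on two ladders, so $[U]^{<\tau}\subseteq\cT$ by (ii). This
contradicts (iii).
\end{proof}

\begin{lemma}\label{int}
Let $\sigma$ be any infinite cardinal.
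\begin{enumerate}
\item[(a)] If $2^\sigma<\theta$, then $\IP_2(\theta,\sigma)$ implies
$\IP_\theta(\theta,\sigma)$.
\item[(b)] Under GCH, $\IP_\theta(\theta,\sigma)$ holds unless
$\theta=\lambda^+$ with $\lambda>\sigma$ and $\cf\lambda=\cf\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\la X_\delta:\delta\in S\ra$ be a $\sigma^+$-ladder system on $\theta$.

(a) Suppose that no set of size $\sigma$ is $\theta$-frequent. Each $X_\gamma$
has only $2^\sigma<\theta$ subsets of size $\sigma$, so
$|X_\gamma\cap X_\delta|\ge\sigma$ for only boundedly many $\delta$. The
restriction of the system to a suitable club is then $\sigma$-almost disjoint.

(b) By Fodor's lemma there is $\gamma<\theta$ with
$|X_\delta\cap\gamma|\ge\sigma$ for $\theta$ many $\delta$. It suffices to find
$D\subseteq[\gamma]^\sigma$ of size $<\theta$ such that every member of
$[\gamma]^\sigma$ includes a member of $D$. If $\theta$ is inaccessible, let
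$D=[\gamma]^\sigma$. If $\theta=\lambda^+$, then $\lambda>\sigma$, and so
$\cf\lambda\ne\cf\sigma$. Subsets of $\lambda$ of order type $\sigma$ are
therefore bounded, and there are only $\lambda$ of them. Pull them back along an
injection of $\gamma$ into $\lambda$.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $\sigma$ be an infinite cardinal, let $\tau$ be a regular infinite cardinal,
and let $\rho=\max\{\sigma^+,\tau\}$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\RF(\sigma,\tau)$;
\item[(b)] $\LP_\rho(\theta,\tau)$ and $\IP_\rho(\theta,\sigma)$ hold for every
regular $\theta\ge\rho$.
\end{enumerate}
Moreover, $\RF^-(\sigma,\tau)$ implies $\LP_2(\theta,\tau)$ and
$\IP_2(\theta,\sigma)$ for every regular $\theta\ge\rho$.
\end{theorem}

\begin{proof}
We begin with (a) $\Rightarrow$ (b) and the last assertion. Fix a regular
$\theta\ge\rho$.

Suppose that a $\tau$-ladder system $\la X_\delta:\delta\in S\ra$ on $\theta$
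has no $\rho$-limit. For $\xi<\theta$ let
$A_\xi=\{\delta\in S:\xi\in X_\delta\}$. The absence of a $\rho$-limit is
exactly (A). If there is not even a $2$-limit, the intersections in (A) can be
taken of size at most $1$. Two ladders have fewer than $\tau$ common points,
which gives (B). Given sets $A'_\xi\subseteq A_\xi$ of size $<\theta$, there is
$\delta\in S$ with $A'_\xi\subseteq\delta$ for all $\xi<\delta$. Then
$\delta\in A_\xi\bsl A'_\xi$ for all $\xi\in X_\delta$. So the sequence is not
refinable.

Suppose next that a $\sigma^+$-ladder system $\la X_\delta:\delta\in S\ra$ on
$\theta$ has no $\rho$-frequent set of size $\sigma$. Then it satisfies (B).
It satisfies (A) because two ladders have at most $\sigma$ common points. They
have fewer than $\sigma$ if no set of size $\sigma$ is $2$-frequent. If
$|X'_\delta|\le\sigma$ for all $\delta$, the regressive function
$\delta\mapsto\min(X_\delta\bsl X'_\delta)$ is constant on a set of size
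$\theta\ge\tau$. So this sequence is not refinable either.

\medskip
Now assume (b). We follow the pattern by which bounds on colouring numbers of
graphs are reduced to stationary obstructions; compare \cite{BCKR}. Case~3
below is a form of Shelah's singular compactness argument \cite{Sh1}.

Regard $\la A_\alpha\ra_{\alpha<\kappa}$ as a bipartite graph on
$W=W_0\sqcup W_1$. Here $W_0$ is the set of indices, $W_1$ is the set of points,
and $\alpha$ is joined to the members of $A_\alpha$. Write $N(J)$ for the set of
common neighbours of $J$. Conditions (A) and (B) are statements about $N$, and
they pass to induced subgraphs. Put $b(v)=\sigma^+$ for $v\in W_0$ and
$b(v)=\tau$ for $v\in W_1$.

Call $U\subseteq W$ \emph{good} if every edge inside $U$ can be given to one of
its endpoints so that each $v$ receives fewer than $b(v)$ edges. If $W$ is good,
the sequence is refinable: let $A'_\alpha$ consist of the other ends of the
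edges given to $\alpha$. We prove that $W$ is good by induction on $|W|$, so we
assume that all smaller subsets are good.

Call $U$ \emph{closed} if every $v\in W\bsl U$ has fewer than $b(v)$ neighbours
in $U$. It suffices to write $W$ as the union of a continuous increasing chain
of closed sets $U_\xi$ of size $<|W|$. Indeed, we may start the chain with
$\emptyset$. Inside each layer $U_{\xi+1}\bsl U_\xi$ we use the induction
hypothesis, and we give an edge between different layers to its endpoint in the
later layer.

\medskip
\noindent\textbf{Case 1:} $|W|<\rho$.

On one side of the graph $b$ has the value $\rho$. Give every edge to its
endpoint on that side.

\medskip
\noindent\textbf{Case 2:} $|W|=\theta\ge\rho$ is regular.

Identify $W$ with $\theta$. If club many $\delta<\theta$ are closed, we are
done. Otherwise there is a stationary $S$ such that for $\delta\in S$ some
$v_\delta\ge\delta$ has a set $X_\delta\subseteq\delta$ of exactly $b(v_\delta)$
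neighbours. Shrinking $S$, we may assume that the $v_\delta$ are distinct and
lie on the same side. Apply Lemma~\ref{arbitrary}. If the $v_\delta$ lie in
$W_1$, we get $I\in[W_0]^\tau$ with $|N(J)|\ge\rho$ for all $J\in[I]^{<\tau}$,
contrary to (A). If they lie in $W_0$, we get $J\in[W_1]^\sigma$ with
$|N(J)|\ge\rho$, contrary to (B).

\medskip
\noindent\textbf{Case 3:} $|W|=\lambda>\rho$ is singular.

We claim that if $\rho\le\mu<\lambda$, then every $U\in[W]^\mu$ is included in a
closed set of size $\mu$. If not, we can build a continuous chain
$\la U_\xi:\xi<\mu^+\ra$ with $U_0=U$ and $U_{\xi+1}=U_\xi\cup\{v_\xi\}$, where
$v_\xi\notin U_\xi$ has at least $b(v_\xi)$ neighbours in $U_\xi$. The union has
size $\mu^+<\lambda$, so it is good; distribute its edges accordingly. Each
vertex receives fewer than $\mu$ edges. Hence for some $\xi$, all edges given to
vertices of $U_\xi$ lie inside $U_\xi$. Then $v_\xi$ receives all of its edges
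to $U_\xi$, a contradiction.

Let $\la\lambda_i:i<\cf\lambda\ra$ be a continuous increasing sequence of
cardinals with limit $\lambda$ and $\lambda_0\ge\rho+\cf\lambda$. Using the
claim, choose by recursion on $n<\om$ closed sets
$U^n_i=\{u^n_i(\xi):\xi<\lambda_i\}$ such that $\bigcup_iU^0_i=W$ and:
\begin{enumerate}
\item $u^n_j(\xi)\in U^{n+1}_i$ whenever $j<\cf\lambda$ and
$\xi<\min\{\lambda_i,\lambda_j\}$;
\item $N(J)\subseteq U^{n+1}_i$ whenever $J\subseteq U^n_i\cap W_0$ is finite
and nonempty and $|N(J)|<\rho$.
\end{enumerate}
Put $U_i=\bigcup_nU^n_i$. By (1) and the continuity of $\la\lambda_i\ra$, the
chain $\la U_i\ra$ is increasing and continuous. To see that $U_i$ is closed,
let $v\notin U_i$. If $b(v)$ is uncountable, then $v$ has fewer than $b(v)$
neighbours in $U_i$, because $b(v)$ is regular and each $U^n_i$ is closed.
Otherwise $v\in W_1$ and $\tau=\om$. If $v$ had infinitely many neighbours in
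$U_i$, then (A) would give a finite set $J$ of them with $|N(J)|<\rho$. By (2),
$v\in N(J)\subseteq U_i$, which is false.
\end{proof}

\begin{corollary}\label{fromHA}
If $\HA(\theta,\tau)$ holds for all regular $\tau<\theta$, and in particular if
CECA holds, then $\RF(\sigma,\tau)$ holds for all infinite $\sigma$ and all
regular $\tau$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Lemmas~\ref{HAlim} and~\ref{getHA}.
\end{proof}

Under GCH the distinction between $\RF$ and $\RF^-$ disappears, so we also get
the exact strength of each instance of the theorem of \cite{BDJSS}.

\begin{theorem}\label{gch}
Assume GCH. Let $\sigma$ be infinite and $\tau$ regular. Then
$\RF(\sigma,\tau)$ and $\RF^-(\sigma,\tau)$ are both equivalent to the
conjunction of the following:
\begin{enumerate}
\item[(i)] $S^{\lambda^+}_\tau\in I[\lambda^+]$ for every cardinal
$\lambda\ge\sigma$ with $\cf\lambda<\tau<\lambda$;
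\item[(ii)] there is no $\sigma$-almost disjoint $\sigma^+$-ladder system on
$\lambda^+$ for any cardinal $\lambda>\sigma$ with $\cf\lambda=\cf\sigma$ and
$\lambda^+\ge\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
$\RF$ implies $\RF^-$, and $\RF^-$ implies (i) and (ii) by
Theorems~\ref{main} and~\ref{equiv}. Assume (i) and (ii), and let
$\theta\ge\rho$ be regular. Then $\LP_\theta(\theta,\tau)$ follows from (i) and
Lemmas~\ref{HAlim} and~\ref{getHA}, while $\IP_\theta(\theta,\sigma)$ follows
from (ii) and Lemma~\ref{int}. Now apply Theorem~\ref{main}.
\end{proof}

For $\tau=\om$ condition (i) is empty. For $\tau=\sigma^+$ condition (ii)
follows from (i), by Theorem~\ref{equiv}. Letting $\tau$ vary, we obtain:

\begin{corollary}\label{ceca}
Under GCH the following are equivalent:
\begin{enumerate}
\item[(a)] CECA;
\item[(b)] $\RF(\sigma,\tau)$ for all infinite $\sigma$ and all regular $\tau$;
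\item[(c)] $\RF^-(\om,\tau)$ for all regular $\tau$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary~\ref{fromHA}, only (c) $\Rightarrow$ (a) remains. By
Theorems~\ref{main} and~\ref{equiv}, (c) gives
$S^{\lambda^+}_\tau\in I[\lambda^+]$ for all singular $\lambda$ and regular
$\tau<\lambda$.
\end{proof}

\section{Related theorems and examples}

Theorem~\ref{main} allows $\sigma$ to be singular. The remaining pairs
$(\sigma,\tau)$ are settled negatively in ZFC.

\begin{example}
If $\tau$ is singular, then $\RF^-(\sigma,\tau)$ fails for every $\sigma$.
\end{example}

\begin{proof}
Let $\mu=\cf\tau$, let $\la\tau_i:i<\mu\ra$ be increasing and cofinal in $\tau$,
and let $\lambda>\sigma+\tau$ be a strong limit cardinal of cofinality $\mu$.
Our indices are the pairs $(t,\xi)$ with $t\in{}^i\lambda$ and $\xi<\tau_i$ for
some $i<\mu$. There are $\lambda$ of them. Put
$A_{(t,\xi)}=\{f\in{}^\mu\lambda:t\subseteq f\}$.

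Consider $\tau$ many indices. If two of their first coordinates are
incomparable, the corresponding sets are disjoint. Otherwise the first
coordinates form a chain whose lengths are unbounded in $\mu$, and then some
$\mu$ of the sets have just one common point. So the hypothesis of $\RF^-$
holds. But removing $\sigma$ points from each set affects at most
$\lambda<\lambda^\mu$ functions, and each of the others stays in $\tau$ sets.
\end{proof}

Next we show that GCH cannot be dropped from Corollary~\ref{ceca}. Thus the
condition in Theorem~\ref{main}, even when it is assumed for all parameters at
once, is strictly weaker than CECA. The forcing is modelled on Jech's forcing
for a large Suslin algebra \cite{J1}. We add countably many such objects and
force with their finite support product. A related result is Chen's theorem
\cite{Ch} that the principle Superstick does not imply CH.

\begin{theorem}\label{notCH}
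It is consistent with ZFC that $2^{\aleph_0}=\aleph_2$ and $\RF(\sigma,\tau)$
holds for all infinite $\sigma$ and all regular $\tau$.
\end{theorem}

\begin{proof}
Start with a model $V$ of CECA, for instance $L$. A condition of $\bP$ is a
triple $p=(a,\la T_n:n<\om\ra,\la t_n:n<k\ra)$ such that:
\begin{itemize}
\item $a\subseteq\om_2$ is countable and $k<\om$;
\item $T_n\subseteq{}^a2$ is nonempty, countable, and closed under changing
finitely many values;
\item $t_n\in T_n$ for $n<k$.
\end{itemize}
Let $q\le p$ if $a^q\supseteq a^p$, $k^q\ge k^p$,
$\{t\res a^p:t\in T^q_n\}=T^p_n$ for all $n$, and $t^q_n\supseteq t^p_n$ for
$n<k^p$. Let $\bP_k$ be the set of conditions with $k^p=k$.

The posets $\bP$ and $\bP_k$ have size $\aleph_2$ and the $\aleph_2$-c.c.
Indeed, by CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions
there are two, $p$ and $q$, with $k^p=k^q$, whose $T_n$'s and $t_n$'s have the
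same restrictions to $a^p\cap a^q$. For a common extension, let $T_n$ consist of
all functions of the form $s\cup s'$ with $s\in T^p_n$ and $s'\in T^q_n$, and
let $t_n=t^p_n\cup t^q_n$.

Given a descending sequence $\la(a^j,\bar T^j):j<\om\ra$ of first two
coordinates, an \emph{$n$-thread} is an increasing sequence of functions
$b^j\in T^j_n$, defined from some $j$ on. Every member of every $T^j_n$ starts
an $n$-thread. Each $\bP_k$ is countably closed: choose one thread for each such
member, include the threads formed by the $t_n$'s, and let $T_n$ be the set of
finite changes of the unions of the chosen $n$-threads.

\medskip
\noindent\textbf{Claim.} \emph{$\bP$ preserves $\om_1$.}

Let $\dot f$ name a function from $\om$ to $\om_1^V$, and let $p\in\bP$. We
build a descending sequence $(a^j,\bar T^j)$, starting with the first two
coordinates of $p$, together with countably many threads. At stage $j$ every
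member of every $T^j_n$ starts a new thread. A \emph{task} consists of numbers
$m,k<\om$ and, for each $n<k$, an $n$-thread $b_n$ already started and a finite
set $F_n\subseteq a^j$. We handle one task at each stage, in such a way that
every task is eventually handled.

To handle a task at stage $j$, let $s_n$ be $b^j_n$ with its values on $F_n$
changed. Extend $(a^j,\bar T^j,\la s_n:n<k\ra)$ to a condition
$q_j=(a^{j+1},\bar T^{j+1},\la s'_n:n<k'\ra)$ that decides $\dot f(m)$. For
$n<k$ let $b^{j+1}_n$ be $s'_n$ with its values on $F_n$ changed back. Continue
all other threads arbitrarily.

Finally put $a=\bigcup_ja^j$, and let $T_n$ be the set of finite changes of the
unions of our $n$-threads. Choosing $t_n\in T_n$ with $t_n\supseteq t^p_n$ for
$n<k^p$, we get a condition $p^*\le p$. Let $r\le p^*$ and $m<\om$. For $n<k^r$,
the function $t^r_n\res a$ is the union of a thread $b_n$ changed on a finite
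set $F_n$. These data and $m$ form a task, which was handled by some $q_j$. Then
$s'_n\subseteq t^r_n$ for $n<k^r$. Appending to $r$ members of $T^r_n$ that
extend $s'_n$, for $k^r\le n<k'$, gives a common extension of $r$ and $q_j$. So
$p^*$ forces that every value of $\dot f$ is among the countably many values
decided by the $q_j$. This proves the Claim.

\medskip
Thus $\bP$ preserves cofinalities. Let $G$ be generic, and let $g_n:\om_2\to2$
be the union of the $t^p_n$ for $p\in G$. By density and closure under finite
changes, the reals $\la g_n(\alpha):n<\om\ra$ for $\alpha<\om_2$ are distinct.
So $2^{\aleph_0}=\aleph_2$ in $V[G]$.

On the dense set of conditions with $k^p\ge k$, forgetting $t_n$ for $n\ge k$ is
a projection onto $\bP_k$. Hence $G_k=G\cap\bP_k$ is $\bP_k$-generic. As $\bP_k$
is countably closed, $\aleph_2$-c.c.\ and of size $\aleph_2$, the model $V[G_k]$
satisfies GCH. The witnesses to approachability from $V$ remain witnesses there.
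By Lemma~\ref{getHA}, $V[G_k]$ satisfies every instance of $\HA$.

Work in $V[G]$ and fix uncountable regular $\tau<\theta$. Let
$\la\cP^k_\alpha\ra$ and $C_k$ witness $\HA(\theta,\tau)$ in $V[G_k]$. A ladder
$X=\dot X^G$ is the union of the sets
\[
X_k=\{\xi:(\exists p\in G_k)\ p\Vdash_{\bP}\xi\in\dot X\}\in V[G_k]
\qquad(k<\om).
\]
If $X$ has order type $\tau$, then so does some $X_k$. Therefore the families
$\bigcup_k\cP^k_\alpha$ and the club $\bigcap_kC_k$ witness $\HA(\theta,\tau)$
in $V[G]$. The case $\tau=\om$ is covered by Lemma~\ref{getHA}(a), and
Corollary~\ref{fromHA} applies.
\end{proof}

At singular cardinals, on the other hand, much of CECA can be recovered in ZFC.
We use two facts of Shelah's pcf theory (see \cite{BM} and
\cite[Chapter 24]{J2}). First, let $\mathfrak a$ be an interval of regular
cardinals with $2^{|\mathfrak a|}<\min\mathfrak a$ whose supremum is a singular
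strong limit. Then every regular cardinal between $\min\mathfrak a$ and
$|\prod\mathfrak a|$, inclusive, equals $\cf(\prod\mathfrak a/D)$ for some
ultrafilter $D$ on $\mathfrak a$. Second, a $<_D$-increasing sequence of ordinal
functions on $\mathfrak a$ whose length has cofinality $>2^{|\mathfrak a|}$ has
a least upper bound modulo $D$.

\begin{theorem}\label{sch}
Suppose that $\RF^-(\om,\tau)$ holds for all regular $\tau$, and let
$\lambda=\aleph_\eta$ be a singular strong limit cardinal. Then
$S^{\lambda^+}_\tau\in I[\lambda^+]$ for all regular $\tau<\lambda$. If
$\eta<\lambda$, then also $2^\lambda=\lambda^+$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorems~\ref{main} and~\ref{equiv}. Suppose
that $\eta<\lambda$ and $2^\lambda>\lambda^+$. Put $\tau=\lambda^+$ and
$\theta=\lambda^{++}$. By Theorem~\ref{main} it suffices to refute
$\LP_2(\theta,\tau)$.

Let $\mathfrak a$ be the set of regular cardinals in $(2^{|\eta|},\lambda)$.
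Since $|\prod\mathfrak a|=2^\lambda\ge\theta$, there are an ultrafilter $D$ and a
$<_D$-increasing cofinal sequence $\la g_\alpha:\alpha<\theta\ra$ in
$\prod\mathfrak a$. For $\delta\in S^\theta_\tau$ let $h_\delta$ be a least
upper bound of $\la g_\alpha:\alpha<\delta\ra$. We may take its values to be
nonzero limit ordinals below $\lambda$. The $h_\delta$ are distinct modulo $D$,
and $\prod h_\delta/D$ has cofinality $\tau$.

There are at most $2^{|\eta|}$ possibilities for the function
$\nu\mapsto\cf h_\delta(\nu)$, so it equals a fixed $m$ for all $\delta$ in a
stationary set $S$. Fix increasing cofinal maps
$c_{\delta,\nu}:m(\nu)\to h_\delta(\nu)$. These show that $\prod m/D$ has
cofinality $\tau$; let $\la f_i:i<\tau\ra$ be increasing and cofinal in it. For
$\delta\in S$ and $i<\tau$ choose $\gamma(\delta,i)<\delta$ such that
\[
E(\delta,i)=\{\nu\in\mathfrak a:
c_{\delta,\nu}(f_i(\nu))<g_{\gamma(\delta,i)}(\nu)<h_\delta(\nu)\}\in D.
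\]
As $2^{|\mathfrak a|}<\tau$, we can shrink $S$ and find $E\in D$ such that, for
every $\delta\in S$,
\[
X_\delta=\{\tau\cdot\gamma(\delta,i)+i:E(\delta,i)=E\}\in[\delta]^\tau.
\]

If $\LP_2(\theta,\tau)$ holds, this sequence has a $2$-limit $Y$ by
Lemma~\ref{arbitrary}. Any two points of $Y$ lie in a common $X_\delta$, so
$Y=\{\tau\cdot\gamma_i+i:i\in U\}$ for some $U\in[\tau]^\tau$. The $f_i$ with
$i\in U$ are cofinal, hence
$E'=\{\nu:\sup_{i\in U}f_i(\nu)=m(\nu)\}\in D$. Choose $u\subseteq U$ of size at
most $\lambda$ with $\sup_{i\in u}f_i(\nu)=m(\nu)$ for all $\nu\in E'$. If
$\{\tau\cdot\gamma_i+i:i\in u\}\subseteq X_\delta$, then
\[
h_\delta(\nu)=\sup_{i\in u}g_{\gamma_i}(\nu)\quad\text{for all }\nu\in E\cap E'.
\]
At most one $\delta$ satisfies this, so $Y$ is not a $2$-limit.
\end{proof}

We now turn to $\RF(\om,\om)$, the instance used in topology. A footnote in
\cite[Section 2]{BDJSS} points out that one step of the proof there needs less
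than weak closure. The next theorem shows that the difference is real. Its
method is the collapsing argument Shelah used for $\clubsuit$ without CH
\cite{Sh2}.

\begin{theorem}\label{collapse}
If $\mu^{\aleph_0}\le\mu^+$ for all infinite $\mu$, then $\Col(\om,\om_1)$
forces $\RF(\om,\om)$.
\end{theorem}

\begin{proof}
In $V$, an uncountable cardinal $\mu$ has only $\mu$ bounded countably infinite
subsets, and every uncountable subset of $\mu$ includes one of them. So for each
$\gamma\ge\om_1$ there is $D_\gamma\subseteq[\gamma]^\om$ of size $|\gamma|$
such that every uncountable subset of $\gamma$ includes a member of $D_\gamma$.

In the extension, let $\la X_\delta:\delta\in S\ra$ be an $\om_1$-ladder system
on a regular $\theta$. Each $X_\delta$ is a countable union of sets from $V$, so
it includes a set from $V$ of order type $\om_2^V$. The first $\om_1^V$ elements
of that set lie below some $\gamma<\delta$, so $X_\delta$ includes a member of
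$D_\gamma$. By Fodor's lemma and $|D_\gamma|<\theta$, one infinite set is
included in $\theta$ ladders. Thus $\IP_\theta(\theta,\om)$ holds. Since
$\LP_\theta(\theta,\om)$ holds in ZFC, Theorem~\ref{main} applies.
\end{proof}

By first adding many Cohen subsets of $\om_1$ to a model of GCH, we see that
$\RF(\om,\om)$ is consistent with an arbitrarily large continuum.

For another application, Jakob and Levine \cite{JL} obtain from $\om$
supercompact cardinals a model of GCH with
$S^{\aleph_{\om+1}}_{\om_2}\notin I[\aleph_{\om+1}]$. By Theorem~\ref{equiv} it
has an $\om_2$-ladder system on $\aleph_{\om+1}$ without a $2$-limit. Forcing
with $\Col(\om,\om_1)$ adds no $2$-limit, since a new one would include an old
one. In the extension GCH and $\RF(\om,\om)$ hold, while $\RF^-(\om,\om_1)$
fails and $S^{\aleph_{\om+1}}_{\om_1}\notin I[\aleph_{\om+1}]$.

Nevertheless, any failure of approachability can be converted into a failure of
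$\RF(\om,\om)$. In \cite{HJS1,HJS2} this was done for particular ladder systems
coming from a supercompact cardinal. Lemma~\ref{trace} lets us do it in general.

\begin{theorem}\label{convert}
If GCH holds and CECA fails, then in some set forcing extension GCH holds and
$\RF^-(\om,\om)$ fails.
\end{theorem}

We need an instance of Todor\v cevi\'c's method of side conditions \cite{T}. We
include the proof in order to have the bound on the size of the poset.

\begin{lemma}\label{side}
Assume GCH. Let $\cT$ be a nonempty family of countable subsets of $\om_1$,
closed under finite unions. Suppose that every uncountable $U\subseteq\om_1$ has
a proper initial segment that is included in no member of $\cT$. Then a proper
poset of size $\aleph_2$ adds an uncountable $Z\subseteq\om_1$ such that
$Z\cap u$ is finite for all $u\in\cT$.
\end{lemma}

\begin{proof}
A condition is a triple $p=(\cN_p,z_p,u_p)$. Here $\cN_p$ is a finite
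$\in$-chain of countable elementary submodels of $H(\om_2)$, $u_p\in\cT$, and
$z_p\subseteq\om_1$ is finite. We require that for $\alpha<\beta$ in $z_p$ some
member of $\cN_p$ contains $\alpha$ but not $\beta$. Let $q\le p$ if each
coordinate of $q$ includes that of $p$ and $z_q\cap u_p=z_p\cap u_p$. Let $Z$ be
the union of the $z_p$ in the generic filter. By density, $Z\cap u$ is finite for
$u\in\cT$. Any $p$ can be extended by adding a model $N\ni p$ and the point
$N\cap\om_1$, so $Z$ is unbounded in $\om_1$.

For properness, let $M$ be a countable elementary submodel of a large $H(\chi)$
containing $\cT$ and the poset, and put $N=M\cap H(\om_2)$. Any condition in $M$
can be extended by adding $N$. So it suffices to show that if $D\in M$ is dense
open, $r\in D$ and $N\in\cN_r$, then $r$ is compatible with a member of
$D\cap M$.

Let $\alpha_1<\dots<\alpha_k$ list $z_r\bsl N$. Let $F_k$ be the set of
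$(\beta_1,\dots,\beta_k)$ for which some $s\in D$ satisfies
$\cN_s\supseteq\cN_r\cap N$ and $z_s=(z_r\cap N)\cup\{\beta_1,\dots,\beta_k\}$.
For $l<k$, let $F_l$ be the set of $l$-tuples with uncountably many extensions
in $F_{l+1}$. All the $F_l$ belong to $N$. For each $l<k$, some member of $\cN_r$
includes $N\cup\{\alpha_1,\dots,\alpha_l\}$ and omits $\alpha_{l+1}$. So, by
downward induction, $(\alpha_1,\dots,\alpha_l)\in F_l$. In particular the empty
tuple lies in $F_0$.

If $U\in N$ is an uncountable subset of $\om_1$, then
$U\cap N\not\subseteq u_r$, by the hypothesis and elementarity. Hence we can
successively choose $\beta_l\in N\bsl u_r$ with $(\beta_1,\dots,\beta_l)\in F_l$.
Let $s\in D\cap M$ witness that $(\beta_1,\dots,\beta_k)\in F_k$. The
coordinatewise union of $r$ and $s$ is a condition. It extends $r$ because the
$\beta_l$ avoid $u_r$, and it extends $s$ because $u_s\subseteq N$.
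\end{proof}

\begin{proof}[Proof of Theorem~\ref{convert}]
Fix a singular $\lambda$ and a regular $\tau<\lambda$ with
$S^{\lambda^+}_\tau\notin I[\lambda^+]$. Then $\HA(\lambda^+,\tau)$ fails, so
$\tau>\om$. Take $S$, $\la z_\delta\ra$ and $\cT$ from Lemma~\ref{trace}.

First force with the Levy collapse $\Col(\om,{<}\tau)$. This preserves GCH and
turns $\tau$ into $\om_1$. We check that $\cT$ then satisfies the hypothesis of
Lemma~\ref{side}. Suppose that $p$ forces $\dot U$ to be a counterexample. For
$i<\tau$ choose $y_i\ge i$ and $p_i\le p$ forcing $y_i\in\dot U$. There is
$K\in[\tau]^\tau$ such that the $p_i$, for $i\in K$, extend one condition
$r\le p$ and have pairwise disjoint domains outside $\operatorname{dom}r$. Put
$Y=\{y_i:i\in K\}$. Given $\beta<\tau$, choose $q\le r$ and $u\in\cT$ such that
$q$ forces $\dot U\cap\beta\subseteq u$. As $q$ is compatible with all but
finitely many of these $p_i$, the set $(Y\cap\beta)\bsl u$ is finite. So
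$Y\cap\beta\in\cT$ for all $\beta<\tau$, contrary to Lemma~\ref{trace}(iii).

Next add $Z$ as in Lemma~\ref{side}. Put $\mu=(\tau^{++})^V$. In the resulting
model $\mu^{\aleph_0}=\mu$ and GCH holds from $\mu$ on, so a final forcing with
$\Col(\om_1,\mu)$ restores GCH and preserves $\om_1$. All three posets have size
$<\lambda$, so $S$ remains stationary in $\lambda^+$. By (i) and (ii) of
Lemma~\ref{trace}, $\la z_\delta[Z]:\delta\in S\ra$ is an $\om$-almost disjoint
$\om_1$-ladder system. By Theorem~\ref{main}, $\RF^-(\om,\om)$ fails.
\end{proof}

\section{Topological applications}

A base is \emph{weakly uniform} if any two distinct points lie together in only
finitely many of its members. A space is \emph{metalindel\"of} if every open
cover has a point-countable open refinement.

\begin{theorem}\label{top}
Under GCH the following are equivalent:
\begin{enumerate}
\item[(a)] there is no $\om$-almost disjoint $\om_1$-ladder system on the
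successor of a singular cardinal of countable cofinality;
\item[(b)] $\RF(\om,\om)$;
\item[(c)] every first countable $T_1$-space with a weakly uniform base has a
point-countable base;
\item[(d)] every zero-dimensional Moore space with a weakly uniform base is
metalindel\"of.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{gch} gives (a) $\Rightarrow$ (b), and (c) $\Rightarrow$ (d) is
clear.

(b) $\Rightarrow$ (c). This is essentially the argument of \cite{BDJSS}. Let
$\mathcal B$ be a weakly uniform base and put $A_x=\{B\in\mathcal B:x\in B\}$.
These sets have pairwise finite intersections. So there are countable
$A'_x\subseteq A_x$ such that $F_B=\{x\in B:B\notin A'_x\}$ is finite for every
$B$. We may enlarge $A'_x$ to include a local base at $x$. The sets $B\bsl F_B$
are open, and $x\in B\bsl F_B$ if and only if $B\in A'_x$. Hence they form a
point-countable base.

(d) $\Rightarrow$ (a). Let $\la X_\delta:\delta\in S\ra$ be an $\om$-almost
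disjoint $\om_1$-ladder system on $\theta=\lambda^+$, where
$\cf\lambda=\om<\lambda$. Write each $\eta<\theta$ as an increasing union of
sets $B_n(\eta)$, $n<\om$, of size $<\lambda$. The set $B_n(\eta)$ has fewer than
$\lambda$ infinite subsets, and each is included in at most one ladder. After
intersecting $S$ with a club, we may therefore assume that
$X_\delta\cap B_n(\eta)$ is finite whenever $\eta<\delta\in S$ and $n<\om$.

Shelah \cite{Sh3} proved that if $\lambda$ is uncountable and
$2^\lambda=\lambda^+$, then $\diamondsuit$ holds on every stationary subset of
$\{\delta<\lambda^+:\cf\delta\ne\cf\lambda\}$. So there are functions
$k_\delta:\delta\to\om$, for $\delta\in S$, such that every $k:\theta\to\om$
extends one of them. Choose $h(\delta)<\om$ and an uncountable
$Z_\delta\subseteq X_\delta$ on which $k_\delta$ has the constant value
$h(\delta)$. A finite-valued set mapping on a set of size $\aleph_1$ has an
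uncountable free set. Hence we can shrink $Z_\delta$ so that
\begin{equation}\tag{$*$}
\xi\notin B_{h(\delta)}(\eta)\quad\text{for all }\xi<\eta\text{ in }Z_\delta.
\end{equation}

The points of our space are the ordinals $\xi<\theta$ together with new isolated
points $\delta^*$ for $\delta\in S$. The basic neighbourhoods of $\xi$ are
\[
U_n(\xi)=\{\xi\}\cup\{\delta^*:\xi\in Z_\delta,\ h(\delta)\ge n\}\qquad(n<\om).
\]
If $\xi\in B_n(\eta)$, then $(*)$ gives
$U_n(\xi)\cap U_0(\eta)=U_0(\xi)\cap U_n(\eta)=\emptyset$. Also $\delta^*$ lies
in no $U_n(\xi)$ with $n>h(\delta)$. It follows that the space is Hausdorff, that
the members of the covers
\[
\mathcal G_n=\{U_n(\xi):\xi<\theta\}\cup\{\{\delta^*\}:\delta\in S\}
\]
are clopen, and that these covers form a development.

The base $\bigcup_n\mathcal G_n$ is weakly uniform. No member contains two
ordinals. The points $\xi$ and $\delta^*$ can lie together only in $U_n(\xi)$
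with $n\le h(\delta)$. Distinct $\gamma^*$ and $\delta^*$ can lie together only
in $U_n(\xi)$ with $n\le h(\delta)$ and $\xi$ in the finite set
$Z_\gamma\cap Z_\delta$.

Let $\mathcal V$ be an open refinement of $\mathcal G_0$. Choose
$V_\xi\in\mathcal V$ and $k(\xi)<\om$ with $U_{k(\xi)}(\xi)\subseteq V_\xi$. The
$V_\xi$ are distinct, since $V_\xi\subseteq U_0(\xi)$. Take $\delta\in S$ with
$k_\delta=k\res\delta$. Then $\delta^*\in V_\xi$ for all $\xi\in Z_\delta$, so
$\mathcal V$ is not point-countable.
\end{proof}

\begin{corollary}
The theories ``ZFC $+$ GCH $+$ the question of Heath and Lindgren has a negative
answer'' and ``ZFC $+$ GCH $+$ $\neg$CECA'' are equiconsistent. Both are
consistent if a supercompact cardinal is.
\end{corollary}

\begin{proof}
Use Corollary~\ref{fromHA} and Theorems~\ref{convert} and~\ref{top}. The last
assertion follows from the model of \cite{HJS1}.
\end{proof}

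Theorems~\ref{notCH} and~\ref{sch} do not completely determine the cardinal
arithmetic that the refinement theorem imposes, and we have shown that $\RF$ and
$\RF^-$ agree only under GCH.

\begin{question}
Suppose that $\RF(\sigma,\tau)$ holds for all infinite $\sigma$ and regular
$\tau$. Must $2^\lambda=\lambda^+$ for singular strong limit cardinals with
$\lambda=\aleph_\lambda$? Can the continuum exceed $\aleph_\om$?
\end{question}

\end{document}
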